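\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Surface diffusion of graphs without smallness]{Interior estimates and large time behavior of surface diffusion flows of graphs without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow $V=\partial_s^2f(-\kappa)$ for the graph of a function of one variable. For the conventional surface diffusion flow $V=-\partial_s^2\kappa$, we prove that every solution in a parabolic cylinder of radius $r$ satisfies $|\kappa|\le K/r$ at the top center, where $K$ is an absolute constant. No bound on the slope, the height or any energy is assumed. Hence the curvature cannot blow up while the curve remains a graph, and every ancient entire graph is a line. The proof rests on a new Lyapunov functional built from a travelling wave. For every smooth $f$ with $f'>0$, including the Gibbs--Thomson nonlinearity $f(r)=e^r$, we deduce that all global solutions with bounded slope and curvature decay at the self-similar rate and are governed at large times by the conventional flow. They converge to a self-similar solution if the angle between the two ends is small, however large the data are. In contrast, a sufficiently steep corner admits no graph-like solution of the conventional flow, even for a short time.
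\end{abstract}

\maketitle

\section{Introduction}

\subsection{Surface diffusion of graphs}
Let $\Gamma_t=\{(x,u(x,t))\}$ be a graph-like curve with arc-length parameter $s$, upward normal velocity $V$ and upward curvature $\kappa$. The general surface diffusion flow $V=\partial_s^2f(-\kappa)$ reads
\begin{equation}\label{gen}
u_t=\left(\frac{\big(f(-\kappa)\big)_x}{(1+u_x^2)^{1/2}}\right)_x,\qquad \kappa=\frac{u_{xx}}{(1+u_x^2)^{3/2}}.
\end{equation}
We always assume that $f\in C^\infty(\R)$, $f'>0$ and $f'(0)=1$. In the theory of thermal grooving of Mullins \cite{Mu}, the Gibbs--Thomson law leads to $f(r)=e^r$. Linearizing $f$ gives the conventional surface diffusion flow, or curve diffusion flow, $V=-\kappa_{ss}$, that is,
\begin{equation}\label{con}
u_t=-\left(\frac{\kappa_x}{(1+u_x^2)^{1/2}}\right)_x.
\end{equation}
Equation \eqref{con} is invariant under the scaling
\begin{equation}\label{scal}
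u^\sigma(x,t):=\sigma^{-1}u(\sigma x,\sigma^4t),\qquad\sigma>0.
\end{equation}
This scaling preserves the slope, so a bound on $u_x$ is a critical condition.

These equations have no comparison principle, and the known global results for entire graphs are perturbative. Koch and Lamm \cite{KL} solved \eqref{con} for data with a small Lipschitz constant and obtained self-similar solutions, whose stability was proved by Du and Yip \cite{DY}. Giga, G\"o{\ss}wein and Katayama \cite{GGK} treated \eqref{gen} for data with small slope and small curvature. They proved decay estimates and convergence to a self-similar solution of \eqref{con}, which justifies the linearization of $f$ for such data. For the problem with a contact angle we refer to \cite{AG,AK,GK2}, where the slope is assumed to be close to a constant.

Much less is known about large solutions. Elliott and Maier-Paape \cite{EM} showed that a graph can turn over while remaining a smooth curve; see also the simulations in \cite{BMN}. Outside the class of graphs the curvature can blow up, as it does for the shrinking lemniscate \cite{EGMWW} and for the pinching surfaces of Wheeler \cite{Wh}. For closed curves, a singularity forces the subcritical quantity $\int\kappa^2\,ds$ to diverge \cite{Ch,DKS}. To our knowledge it was not known whether a graph can develop a curvature singularity, even if its slope stays bounded. The question was open for self-similar singularities as well: Rybka and Wheeler \cite{RW} excluded nontrivial graph-like backward self-similar solutions under an additional hypothesis of almost linearity, which Giga and Katayama \cite{GK1} weakened but did not remove.

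For second order flows, the maximum principle provides a theory without smallness. Examples are the interior estimates of Ecker and Huisken \cite{EH} and the convergence theorem of Hamamuki \cite{Ha}. The purpose of this paper is to develop such a theory for \eqref{gen} and \eqref{con}.

\subsection{Main results}
Solutions are always understood to be smooth. For $z=(x,t)$ we set
\[
P_r(z):=(x-r,x+r)\times(t-r^4,t],\qquad P_r:=P_r(0,0).
\]
Our principal result is the following interior estimate.

\begin{Theorem}\label{Tint}
There are absolute constants $K_0,K_1,\dots$ such that every solution of \eqref{con} in $P_r(z)$ satisfies
\[
|\partial_s^k\kappa(z)|\le K_k\,r^{-k-1},\qquad k=0,1,2,\dots.
\]
\end{Theorem}

The only hypothesis is that the curve is a graph over the given interval. We record two consequences.

\begin{Corollary}[Liouville theorem]\label{Cliou}
Every solution of \eqref{con} in $\R\times(-\infty,0)$ is a stationary line. In particular, every entire graph-like backward self-similar solution is linear.
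\end{Corollary}

\begin{Corollary}[Graphs break down only by turning over]\label{Ccont}
Let $u_0\in C^5(\R)$ have bounded derivatives of orders $1$ to $5$. Let $u$ be the solution of \eqref{con} with $u(\cdot,0)=u_0$ given by \cite[Theorem 3.1]{GGK}, and let $T$ be its maximal existence time. Then
\begin{equation}\label{univ}
|\partial_s^k\kappa(x,t)|\le K_k\,t^{-(k+1)/4}\qquad\text{in }\R\times(0,T).
\end{equation}
If $T<\infty$, then $\|u_x(\cdot,t)\|_{L^\infty}\to\infty$ as $t\to T$, while the curvature and all its arc-length derivatives remain bounded.
\end{Corollary}

The second theorem extends the estimate to \eqref{gen} at large scales.

\begin{Theorem}\label{Tgen}
Let $M\ge1$ and $r\ge1$. If $u$ solves \eqref{gen} and satisfies
\begin{equation}\label{M}
|u_x|+|u_{xx}|\le M
\end{equation}
in $P_r(z)$, then $|\partial_x^ku(z)|\le Cr^{1-k}$ for all $k\ge2$, with $C=C(f,M,k)$. In particular, every solution of \eqref{gen} in $\R\times(-\infty,0)$ satisfying \eqref{M} is a stationary line.
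\end{Theorem}

This determines the large time behavior. We write $\phi_{a,b}(x)=ax$ for $x\ge0$ and $\phi_{a,b}(x)=bx$ for $x<0$. A \emph{global solution} with data $u_0$ is a solution in $\R\times(0,\infty)$ which is continuous up to $t=0$ and equals $u_0$ there.

\begin{Theorem}\label{Tlarge}
Let $u$ be a global solution of \eqref{gen} such that $u_x$ and $u_{xx}$ are bounded in $\R\times(0,\infty)$. If $f(r)=r$, the bound on $u_{xx}$ may be omitted.
\begin{enumerate}
\item[(i)] For $k\ge2$ and $t\ge1$ we have $\|\partial_x^ku(\cdot,t)\|_{L^\infty}\le C_kt^{-(k-1)/4}$. Every sequence $\sigma_j\to\infty$ has a subsequence along which $u^{\sigma_j}$ converges to a global solution of \eqref{con}. The convergence is locally uniform in $\R\times[0,\infty)$ and locally smooth in $\R\times(0,\infty)$.
\item[(ii)] There is an absolute constant $\alpha_0>0$ with the following property. Suppose that $u_0(x)=\phi_{a,b}(x)+o(|x|)$ as $|x|\to\infty$ and that $|\arctan a-\arctan b|\le\alpha_0$. Then $u^\sigma\to U$ in the same sense as $\sigma\to\infty$. Here $U$ is the unique global solution of \eqref{con} with bounded slope and data $\phi_{a,b}$, and $U$ is self-similar.
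\end{enumerate}
\end{Theorem}

Thus the conclusions of \cite{GGK} on large time behavior hold for bounded solutions of any size. On the other hand, the smallness in the existence theorems of \cite{KL,GGK} cannot be removed.

\begin{Theorem}\label{Tsteep}
There is an absolute constant $m_*>0$ such that the following hold.
\begin{enumerate}
\item[(i)] Suppose that $u_0(x)\ge u_0(0)+m_*|x|$ near $x=0$. Then for no $r>0$ does \eqref{con} have a solution in $(-r,r)\times(0,r^4]$ that attains the data $u_0$ continuously.
\item[(ii)] Suppose that $u_0(x)-m_*|x|$ is bounded from below on $\R$. Then \eqref{con} has no global solution with data $u_0$, and \eqref{gen} has none with bounded $u_x$ and $u_{xx}$.
\end{enumerate}
\end{Theorem}

By (i), no graph-like self-similar solution emanates from $m|x|$ when $m\ge m_*$. By (ii), every solution in Corollary~\ref{Ccont} whose data grow this steeply has $T<\infty$.

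Let us describe the key idea. Equation \eqref{con} has a convex travelling wave on which $\kappa^2=Y(\theta)$, where $\theta=\arctan u_x$, and whose curvature vanishes exactly where its tangent becomes vertical. We measure the curvature of an arbitrary solution against that of the wave at the same angle by setting
\[
\omega:=\kappa/\sqrt{Y(\theta)}.
\]
It turns out that $\partial_t\omega^2+q=\partial_xF$ with $q\ge0$ on \emph{every} graph. The dissipation $q$ is degenerate, since it vanishes on curves made of copies of the wave joined at their vertical ends. Such curves, however, are not of class $C^5$. The smoothing effect of the flow therefore restores coercivity, and this suffices to absorb the flux $F$.

\begin{Remark}
Lyapunov functionals built from special solutions go back to Zelenyak \cite{Ze} for second order equations. Weighted Dirichlet integrals were used for the thin film equation by Laugesen \cite{La}. Travelling waves of $V=-\kappa_{ss}$ were studied by Kagaya and Kohsaka \cite{KK} and by Ogden and Warren \cite{OW}. We also use two familiar tools: localized energy estimates in the spirit of \cite{DKS}, and a doubling argument as in \cite{PQS}.
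\end{Remark}

\begin{Remark}
Theorem~\ref{Tint} is local, so it also applies to closed curves. Suppose that a closed curve moving by $V=-\kappa_{ss}$ stays star-shaped with respect to all points of a fixed open disc of radius $\rho$. In every direction, the part of the curve lying above the disc is a graph over its diameter. Hence $|\kappa|\le K_0\max\{\rho^{-1},t^{-1/4}\}$, and no singularity forms.

For the curve shortening flow $V=\kappa$, the analogues of Theorem~\ref{Tint} and Corollary~\ref{Cliou} are false, as the eternal solution $\sinh u=e^{-t}\cos x$ shows.
\end{Remark}

\begin{Remark}
Theorem~\ref{Tlarge} describes solutions that exist globally; it is not an existence theorem. For angles larger than $\alpha_0$ we obtain the decay estimates and the limit equation, but we do not prove that the limit is unique. Our method is restricted to one space dimension.
\end{Remark}

Section~2 contains notation and a smoothing estimate under a curvature bound. In Section~3 we construct the Lyapunov functional. Theorem~\ref{Tint} and its corollaries are proved in Section~4, and Theorem~\ref{Tgen} in Section~5. Section~6 is devoted to Theorems~\ref{Tlarge} and~\ref{Tsteep}.

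\section{Preliminaries}

\subsection{Notation and evolution formulas}
With $\theta=\arctan u_x\in(-\pi/2,\pi/2)$, we have
\[
\partial_s=\cos\theta\,\partial_x,\qquad \kappa=\theta_s=(\sin\theta)_x,\qquad V=u_t\cos\theta.
\]
The unit tangent and the upward unit normal are denoted by $\mathbf t$ and $\n$. Put $g(r):=f(0)-f(-r)$ and $\mu:=g(\kappa)$. Then \eqref{gen} takes the equivalent forms
\begin{equation}\label{flux}
V=-\mu_{ss},\qquad u_t=-(\mu_s)_x .
\end{equation}
The function $u^\sigma$ in \eqref{scal} solves \eqref{flux} with $g$ replaced by $g_\sigma(r):=\sigma g(r/\sigma)$. As $\sigma\to\infty$, $g_\sigma(r)\to r$ in $C^\infty_{\rm loc}(\R)$.

A \emph{trajectory} is a path $X(t)\in\Gamma_t$ with $X'=V\n$. The time derivative $D_t$ along trajectories satisfies the standard formulas
\begin{equation}\label{evol}
\begin{gathered}
D_t\theta=V_s,\qquad D_t\kappa=V_{ss}+\kappa^2V,\\
D_t(ds)=-\kappa V\,ds,\qquad D_t\partial_s=\partial_sD_t+\kappa V\partial_s .
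\end{gathered}
\end{equation}
We often use that $P_{r'}(z')\subset P_{r+r'}(z)$ whenever $z'\in P_r(z)$. The letters $C$ and $c_0$ denote positive constants which may change from line to line.

\subsection{Smoothing under a curvature bound}
It is important that the next estimate does not depend on the slope.

\begin{Proposition}\label{Psmooth}
Let $r\ge r_0>0$. Suppose that $u$ solves \eqref{gen} in $P_r(z)$ and that $|\kappa|\le1/r$ there. Then $|\partial_s^k\kappa(z)|\le C(k,f,r_0)\,r^{-k-1}$ for all $k$. For \eqref{con}, the constant depends only on $k$.
\end{Proposition}

\begin{proof}
After scaling and translation, we may assume that the cylinder is $P_1$ and that $u(0,0)=0$. The function $g$ is replaced by $g_r$, which we again call $g$. On $[-1,1]$, its derivatives are bounded and $g'$ is bounded away from zero, uniformly for $r\ge r_0$. Let $B_\rho\subset\R^2$ be the disc of radius $\rho$ about the origin, and put $Q_\rho=B_\rho\times(-\rho,0]$. Unmarked integrals in this proof are taken over $\Gamma_t$ with respect to $ds$.

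\emph{Step 1: the length.} Integrating
\[
(\arctan u\cdot\sin\theta)_x=\frac{\sin^2\theta}{(1+u^2)\cos\theta}+\kappa\arctan u
\]
in $x$ gives $\int(1+u^2)^{-1}\sin^2\theta\le2\pi$. Also $\int\cos^2\theta\le2$. Hence $\Gamma_t\cap B_1$ has length at most $4\pi+2$.

\emph{Step 2: the first energy estimate.} Fix smooth cut-off functions $0\le\zeta,\chi\le1$ on $\R^2\times(-\infty,0]$. We take $\zeta=1$ on $Q_{3/4}$ with support in $Q_{7/8}$, and $\chi=1$ on $Q_{1/2}$ with support in $Q_{5/8}$. Write $\zeta_\n=\nabla\zeta\cdot\n$, so that $D_t\zeta=\zeta_t+\zeta_\n V$. Since $|\kappa|\le1$, the quantities $\zeta_s$, $\zeta_{ss}$, $\zeta_\n$ and $(\zeta_\n)_s$ are bounded, and likewise for $\chi$.

Let $G(r)=\int_0^rg\ge0$. By \eqref{flux}, \eqref{evol} and two integrations by parts,
\[
\frac d{dt}\int\zeta^4G(\kappa)\le-\int\zeta^4V^2+C\int\zeta^2|V|\big(1+\zeta|\mu_s|\big)+C.
\]
The identity $\int\zeta^2\mu_s^2=\int\mu(\zeta^2V-2\zeta\zeta_s\mu_s)$ gives $\int\zeta^2\mu_s^2\le C+C\int\zeta^2|V|$. So the right-hand side above is at most $-\frac12\int\zeta^4V^2+C$, and
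\[
m(t):=1+\int\zeta^4V^2\qquad\text{satisfies}\qquad\int_{-1}^0m\,dt\le C.
\]
An arc of length $1/8$ starting in the support of $\chi$ lies in $\{\zeta=1\}$. Since $|\mu|\le C$ and $\mu_{ss}=-V$, it follows that $\mu_s^2\le Cm$ on the support of $\chi$.

\emph{Step 3: the second energy estimate.} Set
\[
E=\int\chi^4V^2,\qquad A^2=\int\chi^4V_{ss}^2,\qquad B^2=\int\chi^2V_s^2 .
\]
Integration by parts gives $B^2\le C(A\sqrt m+m)$. By \eqref{evol},
\[
D_tV=-\big(g'(\kappa)(V_{ss}+\kappa^2V)\big)_{ss}-(\kappa\mu_sV)_s+\kappa V^2 .
\]
Therefore, with $\psi=(\chi^4)_\n+\kappa\chi^4$,
\begin{align*}
\tfrac12E'={}&-\int g'(\kappa)(\chi^4V)_{ss}(V_{ss}+\kappa^2V)+\tfrac12\int(\chi^4)_tV^2\\
&+\int(\chi^4V)_s\kappa\mu_sV+\tfrac12\int\psi V^3 .
\end{align*}
The first line on the right is at most $-c_0A^2+C(B^2+m)$. In the second line we use $\int\psi V^3=\int\mu_s(\psi V^2)_s$, together with $|\psi|\le C\chi^3$ and $|\psi_s|\le C(\chi^2+\chi^4|\mu_s|)$. That line is then bounded by
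\[
C\int\big(\chi^3|\mu_sVV_s|+\chi^2|\mu_s|V^2+\chi^4\mu_s^2V^2\big)\le C(mE+B^2+m).
\]
Thus $E'+c_0A^2\le Cm(1+E)$. Since $E=0$ near $t=-1$, Gronwall's inequality yields
\begin{equation}\label{H4}
\sup_tE+\int_{-1}^0(A^2+B^2)\,dt\le C.
\end{equation}

\emph{Step 4: Schauder estimates.} By \eqref{H4} and the Sobolev inequality on arcs of length $1/4$,
\[
\int_{-1/2}^0\ \sup_{\Gamma_t\cap B_{1/4}}(V^2+V_s^2)\,dt\le C.
\]
Along the trajectory that reaches the origin at $t=0$, the position and the angle therefore differ from their final values by at most $C|t|^{1/2}$ for small $|t|$. Rotate the coordinates so that the $\xi$-axis is tangent to $\Gamma_0$ at the origin. Since $|\kappa|\le1$, there is a uniform $\tau>0$ with the following property. For $-\tau\le t\le0$, the arc of length $1/2$ centered on this trajectory lies in $B_{1/2}$ and contains the graph of a function $v(\xi,t)$, $|\xi|\le1/5$, with $|v_\xi|\le1$.

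By \eqref{H4}, $v$ is bounded in $L^\infty_tH^4_\xi$ and $v_t$ is bounded in $L^\infty_tL^2_\xi$. The inequality $\|h\|_{C^3}\le C\|h\|_{L^2}^{1/8}\|h\|_{H^4}^{7/8}$ then bounds $v_\xi$, $v_{\xi\xi}$ and $v_{\xi\xi\xi}$ in $C^{1/2,1/8}$. The function $v$ solves \eqref{flux}, which has the form
\[
v_t=-\mathcal A(v_\xi,v_{\xi\xi})v_{\xi\xi\xi\xi}+\mathcal B(v_\xi,v_{\xi\xi},v_{\xi\xi\xi})
\]
with smooth $\mathcal A\ge c_0$ and $\mathcal B$. We apply the interior Schauder estimates \cite{So} to this equation and then to its successive derivatives. They bound all derivatives of $v$ at the origin.
\end{proof}

\section{A Lyapunov functional for graphs}

In this section only, we abbreviate $c=\cos\theta$.

\subsection{The travelling wave}

\begin{Lemma}\label{LY}
There is a function $Y\in C^2([-\frac\pi2,\frac\pi2])\cap C^\infty((-\frac\pi2,\frac\pi2))$ such that
\begin{equation}\label{Y}
\sqrt Y\,Y''=-c,\qquad c\le Y\le\tfrac\pi2\,c .
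\end{equation}
Moreover, $\Omega:=Y\sin\theta+Y'\cos\theta$ satisfies $|\Omega|\le c^{5/2}$.
\end{Lemma}

\begin{proof}
Given $h\in C([-\frac\pi2,\frac\pi2])$, solve
\[
-Y''=\frac{c}{\sqrt{\max\{h,c\}}},\qquad Y(\pm\tfrac\pi2)=0.
\]
The right-hand side lies between $0$ and $\sqrt c$, and it extends continuously by zero to the endpoints. The map $h\mapsto Y$ is continuous and has precompact range, so Schauder's theorem provides a fixed point $Y$.

On a component of $\{Y<c\}$ we would have $-(Y-c)''=\sqrt c-c\ge0$, with $Y-c=0$ at both ends. This is impossible. Hence $Y\ge c$ and $\sqrt Y\,Y''=-c$. Put $\delta=\frac\pi2-|\theta|$. Since $-Y''\le1$,
\[
Y\le\tfrac12\big(\tfrac{\pi^2}4-\theta^2\big)=\tfrac\pi2\big(\delta-\tfrac{\delta^2}\pi\big)\le\tfrac\pi2\big(\delta-\tfrac{\delta^3}6\big)\le\tfrac\pi2\sin\delta=\tfrac\pi2\,c .
\]
This proves \eqref{Y}. It follows that
\[
-\sqrt c\le Y+Y''\le\big(\tfrac\pi2-\sqrt{2/\pi}\,\big)\sqrt c\le\sqrt c .
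\]
Now $\Omega'=c\,(Y+Y'')$ and $\Omega(\pm\frac\pi2)=0$. Integrating from the nearer endpoint, we obtain
\[
|\Omega(\theta)|\le\int_{|\theta|}^{\pi/2}\cos^{3/2}\vartheta\,d\vartheta\le\sqrt c\,(1-|\sin\theta|)\le c^{5/2}.\qedhere
\]
\end{proof}

We fix this function $Y$. Suppose that $\kappa=\omega\sqrt{Y(\theta)}$ on an arc, with $\omega$ constant. Then
\begin{equation}\label{wave}
\kappa_s=\tfrac12\omega^2Y'(\theta),\qquad\kappa_{ss}=-\tfrac12\omega^3\cos\theta .
\end{equation}
So under \eqref{con} the arc translates vertically with speed $\omega^3/2$.

\subsection{The dissipation identity}
For a solution of \eqref{con}, with $Y$, $Y'$ and $\Omega$ evaluated at $\theta(x,t)$, we define
\begin{gather*}
\omega:=\frac\kappa{\sqrt Y},\qquad p:=\frac{2\omega_s}{\sqrt Y}=\frac{2\kappa_s-Y'\omega^2}{Y},\\
q:=\frac Y2\Big(p_s+\Big(\frac{Y'}Y-\tan\theta\Big)\kappa p\Big)^2+\Big(\frac34c\sqrt Y-\frac{\Omega^2}{2c^2}\Big)\omega^2p^2,\\
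F:=\frac cY\Big((2\kappa_s-Y'\omega^2)\big(\kappa_{ss}+\tfrac12c\,\omega^3\big)-2\kappa\kappa_{sss}\Big)-2\omega^2\kappa_{ss}\sin\theta,\\
\Xi:=|\omega|+|\kappa_s|^{1/2}+|\kappa_{ss}|^{1/3}+|\kappa_{sss}|^{1/4}.
\end{gather*}
Under \eqref{scal}, $\Xi$ scales like $\kappa$ and $q$ scales like $\kappa^6$. In particular, the quantity $r\iint_{P_r(z)}q\,dx\,dt$ is scale invariant.

\begin{Proposition}\label{Pid}
Every solution of \eqref{con} satisfies
\begin{equation}\label{id}
\partial_t\omega^2+q=\partial_xF .
\end{equation}
Furthermore, with an absolute constant $C$,
\begin{equation}\label{qF}
q\ge\frac{\sqrt{\cos\theta}}{2\pi}\,(\partial_s\omega^2)^2,\qquad |F|\le C\,\Xi^5 .
\end{equation}
\end{Proposition}

\begin{proof}
Since $\kappa=(\sin\theta)_x$, we have $\kappa_t=(c\,\theta_t)_x$. Hence
\begin{equation}\label{id1}
\partial_t\omega^2=\frac{2\kappa}Y(c\,\theta_t)_x-\frac{\kappa^2Y'}{Y^2}\theta_t=\Big(\frac{2c\kappa}Y\theta_t\Big)_x-p\,\theta_t,
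\end{equation}
because $(2\kappa/Y)_s+\kappa^2Y'/Y^2=p$. Set
\[
X_1=p_s+2\frac{Y'}Y\kappa p,\qquad X_2=p_s-2\kappa p\tan\theta .
\]
We differentiate $2\kappa_s=Y'\omega^2+Yp$, using $\partial_s\omega^2=\kappa p$ and \eqref{Y}. This gives $2\kappa_{ss}=-c\,\omega^3+YX_1$, and so
\[
u_t=-\frac{\kappa_{ss}}c=\frac12\omega^3-\frac Y{2c}X_1 .
\]
Now $\theta_t=c^2u_{tx}$, $c\,\omega_x=\frac12\sqrt Y\,p$ and $(c^2p)_x=cX_2$. Consequently
\begin{equation}\label{id2}
p\,\theta_t=\frac34c\sqrt Y\,\omega^2p^2+\frac Y2X_1X_2-\Big(\frac12cYpX_1\Big)_x .
\end{equation}
Since $X_1-X_2=2\kappa p\,\Omega/(cY)$, we have
\[
\frac Y2X_1X_2=\frac Y2\Big(\frac{X_1+X_2}2\Big)^2-\frac{\Omega^2}{2c^2}\omega^2p^2 .
\]
Thus the first two terms on the right of \eqref{id2} add up to $q$. Moreover, $\theta_t=-\kappa_{sss}-\kappa\kappa_{ss}\tan\theta$ and $\frac12YX_1=\kappa_{ss}+\frac12c\,\omega^3$, so that
\[
\frac{2c\kappa}Y\theta_t+\frac12cYpX_1=F .
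\]
Identity \eqref{id} now follows from \eqref{id1} and \eqref{id2}.

By Lemma~\ref{LY},
\[
\frac34c\sqrt Y-\frac{\Omega^2}{2c^2}\ge\frac34c^{3/2}-\frac12c^3\ge\frac14c^{3/2}.
\]
Also $(\partial_s\omega^2)^2=Y\omega^2p^2\le\frac\pi2c\,\omega^2p^2$. This gives the lower bound for $q$. The bound for $F$ holds because $c/Y$, $Y$ and $Y'$ are bounded.
\end{proof}

\begin{Remark}
For a periodic graph, \eqref{id} shows that
\[
\int\omega^2\,dx=\int\frac{\cos\theta}{Y(\theta)}\,\kappa^2\,ds,
\]
taken over one period, is nonincreasing. The weight lies between $2/\pi$ and $1$. So the elastic energy can grow at most by the factor $\pi/2$ while the curve remains a graph.
\end{Remark}

\section{Interior estimates for the conventional flow}

All constants in this section are absolute, apart from a dependence on the order of differentiation. We first show that a solution with nonzero curvature must dissipate.

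\begin{Lemma}\label{Lnondeg}
There are $L\ge1$ and $\e_1>0$ with the following property. If $u$ solves \eqref{con} in $P_L$, $|\kappa|\le2$ there and $|\kappa(0,0)|=1$, then $\iint_{P_L}q\,dx\,dt>\e_1$.
\end{Lemma}

\begin{proof}
Otherwise there are such solutions $u_j$ in $P_j$ with $\iint_{P_j}q_j\le1/j$. By Proposition~\ref{Psmooth}, each $\partial_s^k\kappa_j$ is bounded in $P_{j/2}$, uniformly in $j$. Choose $t_j\in[-j^{-1/2},0]$ with $\int_{-j}^jq_j(x,t_j)\,dx\le j^{-1/2}$. Follow the trajectory through $(0,u_j(0,0))$ back to time $t_j$. By \eqref{evol}, we reach points at which $x\to0$ and $|\kappa_j|\to1$.

Parametrize the $j$-th curve at time $t_j$ by arc length from this point. A subsequence of the angle functions converges in $C^\infty_{\rm loc}(\R)$ to a smooth function $\theta(s)$ with $|\theta|\le\pi/2$ and $|\theta'(0)|=1$. In particular $|\theta(0)|<\pi/2$. By \eqref{qF}, the function $\omega=\theta'/\sqrt{Y(\theta)}$ is locally constant on the open set $\{|\theta|<\pi/2\}$. Replacing $s$ by $-s$ if necessary, we may assume that $\theta'(0)=1$.

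On the component containing $0$ we have $\theta'=\omega_-\sqrt{Y(\theta)}$ with a constant $\omega_->0$. Since $Y^{-1/2}$ is integrable, $\theta$ reaches $\pi/2$ at a finite value $s_0>0$. We have $Y'(\pi/2)\le-1$ by \eqref{Y}, so \eqref{wave} gives $\theta''(s_0)<0$. Just to the right of $s_0$ we therefore have $\theta<\pi/2$ and $\omega=\omega_+$, with a constant $\omega_+<0$. Since $\cos\theta(s)\sim\frac12|\theta''(s_0)|(s-s_0)^2$, the second formula in \eqref{wave} yields
\[
\lim_{s\to s_0\pm0}\frac{\theta'''(s)}{(s-s_0)^2}=-\frac14\,\omega_\pm^3\,|\theta''(s_0)| .
\]
These two limits are finite and have opposite signs. This is impossible for a smooth function $\theta$.
\end{proof}

\begin{Lemma}\label{Leps}
Suppose that $u$ solves \eqref{con} in $P_r(z)$ and that $r\iint_{P_r(z)}q\,dx\,dt\le\e_1$. Then $|\partial_s^k\kappa(z)|\le C_kr^{-k-1}$ for all $k$, and $\Xi(z)\le C_*/r$.
\end{Lemma}

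\begin{proof}
We may assume that the cylinder is $P_1$. We claim that $|\kappa|\le8L$ in $P_{1/2}$. Suppose instead that $|\kappa(z_0)|>8L$ for some $z_0\in P_{1/2}$. Given $z_i$, put $r_i=L/|\kappa(z_i)|$. If possible, choose $z_{i+1}\in P_{r_i}(z_i)$ with $|\kappa(z_{i+1})|>2|\kappa(z_i)|$. Since $r_i<2^{-i}/8$, all the cylinders $P_{r_i}(z_i)$ lie in $P_{3/4}$, where $\kappa$ is bounded. So the process stops at some $i$, and then $|\kappa|\le2|\kappa(z_i)|$ in $P_{r_i}(z_i)$. After scaling, Lemma~\ref{Lnondeg} gives
\[
\iint_{P_{r_i}(z_i)}q\,dx\,dt>\e_1|\kappa(z_i)|>\e_1 .
\]
This contradiction proves the claim. By Proposition~\ref{Psmooth}, $|\partial_s^k\kappa|\le C_k$ in $P_{1/4}$.

It remains to bound $\omega(0,0)$. Regard $\theta$ at time $0$ as a function of arc length measured from $x=0$. By symmetry we may assume that $\theta(0)\ge0$, and we put $\delta=\pi/2-\theta(0)$. For $|s|\le1/5$,
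\[
\pi/2>\theta(s)\ge\theta(0)+\kappa(0)s-Cs^2 .
\]
Taking $s=\pm\sqrt\delta/8$ gives $|\kappa(0)|\le C\sqrt\delta$. Since $\delta\le\frac\pi2\cos\theta(0)\le\frac\pi2Y(\theta(0))$, we conclude that $|\omega(0,0)|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tint}]
By scaling we may assume that the cylinder is $P_3$. For $1\le\rho\le2$ set
\[
N(\rho):=\iint_{P_\rho}q\,dx\,dt,
\]
which is finite because $u$ is smooth. It suffices to prove that $N(1)\le C$, since Lemma~\ref{Leps} then applies with $r=\min\{1,\e_1/C\}$.

Let $1\le\rho<\rho'\le2$ and $d=(\rho'-\rho)/2$. Take a cut-off function $\eta(x,t)\ge0$ which equals $1$ on $P_\rho$, vanishes near the bottom and the sides of $P_{\rho+d}$, and satisfies $|\eta_x|+|\eta_t|\le C/d$. We multiply \eqref{id} by $\eta$ and integrate. By \eqref{qF},
\begin{equation}\label{N1}
N(\rho)\le\iint_{P_{\rho+d}}(\eta_t\omega^2-\eta_xF)\,dx\,dt\le\frac Cd\iint_{P_{\rho+d}}(1+\Xi^5)\,dx\,dt .
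\end{equation}

Let $\lambda\ge C_*/d$ and $r=C_*/\lambda$, so that $r\le d$. If $z\in P_{\rho+d}$ and $\Xi(z)>\lambda$, then Lemma~\ref{Leps} forces $\iint_{P_r(z)}q>\e_1/r$. On the other hand, $q\ge0$ and $P_r(z)\subset P_{\rho'}$. Fubini's theorem therefore gives
\[
\iint_{P_{\rho+d}}\Big(\iint_{P_r(z)}q\Big)\,dz\le2r^5N(\rho').
\]
By Chebyshev's inequality,
\[
\big|\{z\in P_{\rho+d}:\ \Xi(z)>\lambda\}\big|\le C\lambda^{-6}N(\rho').
\]
We multiply by $5\lambda^4$ and integrate over $\lambda\ge\Lambda/d$, where $\Lambda\ge\max\{C_*,1\}$. Together with \eqref{N1}, this yields
\[
N(\rho)\le\frac Cd\Big(\frac{\Lambda^5}{d^5}+\frac d\Lambda N(\rho')\Big).
\]
Fix $\Lambda$ so large that $N(\rho)\le2^{-7}N(\rho')+Cd^{-6}$. Iterating along $\rho_i=2-2^{-i}$, we obtain
\[
N(1)\le2^{-7n}N(2)+C\sum_{i=0}^{n-1}2^{-7i}2^{6i}.
\]
Letting $n\to\infty$ gives $N(1)\le C$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Cliou} and~\ref{Ccont}]
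For an ancient entire solution, we let $r\to\infty$ in Theorem~\ref{Tint}. This gives $\kappa\equiv0$, and hence $u_t\equiv0$.

We turn to Corollary~\ref{Ccont}. By \cite[Theorem 3.1]{GGK}, data with $u_0'$ in the space $BC^{3+1/2}(\R)$ of functions with bounded H\"older norm have a unique local solution in $u_0+BC^{4+1/2,1+1/8}$. Its existence time is bounded below in terms of $\|u_0'\|_{BC^{3+1/2}}$. The solution is smooth for $t>0$ by Schauder theory, and \eqref{univ} is Theorem~\ref{Tint} with $r=t^{1/4}$. Suppose that $T<\infty$ and that $\|u_x(\cdot,t_j)\|_{L^\infty}$ is bounded for some sequence $t_j\to T$. By \eqref{univ}, $u_x(\cdot,t_j)$ is then bounded in $BC^4(\R)$. Restarting at $t_j$ for large $j$ extends the solution beyond $T$, a contradiction.
\end{proof}

\section{Decay estimates for a general surface diffusion flow}

In this section $u$ solves \eqref{gen} and satisfies \eqref{M}, and constants may depend on $f$ and $M$. Where the curvature is small, \eqref{gen} is close to \eqref{con}, and Theorem~\ref{Tint} has the following consequence.

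\begin{Lemma}\label{Lgap}
Let $L_0=4K_0+2$. There is $\e_0\in(0,1]$ such that, for $0<\e\le\e_0$, the bound $|\kappa|\le\e$ in $P_{L_0/\e}(z)$ implies $|\kappa(z)|\le\e/2$.
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples with $\e_j\to0$. Translate them so that $z=(0,0)$ and $u(z)=0$, and apply \eqref{scal} with $\sigma=1/\e_j$. By Proposition~\ref{Psmooth} and the slope bound, a subsequence converges smoothly in $P_{L_0-1}$. The limit solves \eqref{con} and has $|\kappa(0,0)|\ge1/2$. But Theorem~\ref{Tint} gives $|\kappa(0,0)|\le K_0/(L_0-1)<1/4$.
\end{proof}

To reach the regime of small curvature, we use the dissipation of length. For an interval $I$, let $2I$ be the concentric interval of twice the length.

\begin{Lemma}\label{Lenergy}
Let $I$ have length $\ell$, and let $u$ be defined on $2I\times[t_1,t_2]$. At each time,
\begin{align}
\int_I\kappa^2\,dx&\le C\Big(\ell\int_{2I}\kappa_x^2\,dx\Big)^{1/2}+\frac C\ell,\label{k2}\\
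\sup_I|\kappa|&\le\Big(\ell\int_I\kappa_x^2\,dx\Big)^{1/2}+\frac2\ell.\label{kinf}
\end{align}
Moreover,
\begin{equation}\label{cacc}
\int_{t_1}^{t_2}\!\!\int_I\kappa_x^2\,dx\,dt\le C\min\Big\{\ell,\ \ell^2\int_{2I}\kappa^2(x,t_1)\,dx\Big\}+C\,\frac{t_2-t_1}{\ell^3}.
\end{equation}
For \eqref{con}, the constants depend only on a bound for $|u_x|$.
\end{Lemma}

\begin{proof}
Let $\beta$ be the value of $\theta$ at the center of $I$ at time $t_1$, and put $h=\sin\theta-\sin\beta$. Then $h_x=\kappa$ and $|\int_I\kappa\,dx|\le2$, which gives \eqref{kinf}. Let $\chi(x)$ be a standard cut-off function which equals $1$ on $I$ and is supported in $2I$. From $\int\chi^2\kappa^2\,dx=-\int h(\chi^2\kappa)_x\,dx$ we obtain
\begin{equation}\label{k2chi}
\int\chi^2\kappa^2\,dx\le C\int\chi^2|\kappa_x|\,dx+C/\ell,
\end{equation}
and \eqref{k2} follows.

Next, $\Phi:=\sqrt{1+u_x^2}-\cos\beta-u_x\sin\beta$ satisfies $0\le\Phi\le Ch^2$ and $\Phi_t=hu_{xt}$. By \eqref{flux} and \eqref{k2chi},
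\begin{align*}
\frac d{dt}\int\chi^4\Phi\,dx&=-\int(\chi^4h)_{xx}\,g'(\kappa)\kappa_x\cos\theta\,dx\\
&\le-2c_0\int\chi^4\kappa_x^2\,dx+\frac C{\ell^2}\int\chi^2\kappa^2\,dx+\frac C{\ell^3}\\
&\le-c_0\int\chi^4\kappa_x^2\,dx+\frac C{\ell^3}.
\end{align*}
At time $t_1$, the integral $\int_{2I}h^2\,dx$ is bounded both by $C\ell$ and by $C\ell^2\int_{2I}\kappa^2\,dx$. This proves \eqref{cacc}. The bound on $u_{xx}$ was used only to control $g'(\kappa)$ from above and below.
\end{proof}

\begin{Lemma}\label{Lsmall}
There is $R=R(f,M)$ such that $|\kappa(0,0)|\le\e_0$ whenever $u$ is defined on $P_{10R}$.
\end{Lemma}

\begin{proof}
We construct a rectangle along whose bottom and sides the curvature is small, and then apply Lemma~\ref{Lgap} inside it. Throughout, $R$ is large and the constants do not depend on $R$.

Put $L_1=L_0/\e_0$ and $\ell_0=\max\{L_1,8/\e_0\}$. By Proposition~\ref{Psmooth}, $|\kappa_t|\le C$ in $P_{9R}$. Hence there is $\gamma\in(0,1)$ such that, for $(x,t)\in P_{2R}$,
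\begin{equation}\label{S}
\int_{t-1}^t\int_{x-\ell_0}^{x+\ell_0}\kappa_x^2\le\gamma\quad\Longrightarrow\quad|\kappa(x,t)|\le\frac{\e_0}2 .
\end{equation}
Indeed, the inner integral is at most $\sqrt\gamma$ at some time in $[t-\sqrt\gamma,t]$. Then \eqref{kinf} gives $|\kappa(x,t)|\le(2\ell_0\sqrt\gamma)^{1/2}+\ell_0^{-1}+C\sqrt\gamma$.

\emph{Step 1: the initial time.} Let $D(t)=\int_{-4R}^{4R}\kappa_x^2\,dx$. By \eqref{cacc}, $\int_{-R^4}^0D\,dt\le C_1R$. If $n(\delta)$ denotes the measure of $\{t\in[-R^4,0]:D(t)>\delta\}$, then $\int_0^\infty n(\delta)\,d\delta\le C_1R$. So there is $\delta\in[R^{-2},R^{-1}]$ with $\delta\,n(\delta)\le C_1R/\log R$. Set
\[
T=\frac{2C_1R}{\delta\log R}.
\]
Then $n(\delta)\le T/2$ and $L_1^4+2<T\le R^4/2$. We can therefore choose $t_1\in[-2T,-T]$ with $D(t_1)\le\delta$. By \eqref{k2}, and by \eqref{kinf} with $\ell=R^{1/3}$,
\begin{equation}\label{t1}
\int_{-2R}^{2R}\kappa^2(x,t_1)\,dx\le C\sqrt{R\delta},\qquad\sup_{|x|\le2R}|\kappa(x,t_1)|\le3R^{-1/3}.
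\end{equation}

\emph{Step 2: the bottom.} Let $I$ be an interval of length $R^{1/9}$ with center in $[-R,R]$. By \eqref{cacc} and \eqref{t1},
\[
\int_{t_1}^{t_1+L_1^4+2}\int_I\kappa_x^2\,dx\,dt\le CR^{-1/3}.
\]
Thus \eqref{S} gives $|\kappa|\le\e_0/2$ on $[-R,R]\times[t_1+1,t_1+L_1^4+2]$.

\emph{Step 3: the sides.} Cover $[-R,R]$ by adjacent intervals of length
\[
\ell=(R/\delta)^{1/4}(\log R)^{-1/8}\le R^{3/4}.
\]
Summing \eqref{cacc} over these intervals and using \eqref{t1}, we find
\[
\int_{t_1}^0\int_{-R}^R\kappa_x^2\,dx\,dt\le C\ell^2\sqrt{R\delta}+CRT\ell^{-4}\le CR(\log R)^{-1/4}.
\]
The right-hand side is $o(R)$. So each of $[-R,0]$ and $[0,R]$ contains an interval $J$ of length $4\ell_0$ with $\int_{t_1}^0\int_J\kappa_x^2\le\gamma$. Let $x_-<0<x_+$ be the centers of these two intervals. By \eqref{S}, $|\kappa|\le\e_0/2$ whenever $|x-x_\pm|\le\ell_0$ and $t_1+1\le t\le0$.

\emph{Step 4: the interior.} Suppose that $|\kappa|$ attains the value $\e_0$ in $[x_-,x_+]\times[t_1+1,0]$. Let $z$ be a point where this happens at the earliest time. By Steps 2 and 3, $|\kappa|\le\e_0$ throughout $P_{L_1}(z)$. Lemma~\ref{Lgap} then gives $|\kappa(z)|\le\e_0/2$, a contradiction. Hence $|\kappa(0,0)|<\e_0$.
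\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgen}]
Put $r_0=10R$ and $r_{j+1}=r_j+2^jL_0/\e_0$. By Lemma~\ref{Lsmall} and induction with Lemma~\ref{Lgap}, we have $|\kappa(z)|\le2^{-j}\e_0$ whenever $u$ is defined on $P_{r_j}(z)$. Since $r_j\le C2^j$ and $|\kappa|\le M$, a solution in $P_r(z)$ satisfies $|\kappa|\le C/r$ in $P_{r/2}(z)$. For $r\ge1$, Proposition~\ref{Psmooth} now gives $|\partial_s^k\kappa(z)|\le Cr^{-k-1}$. Because the slope is bounded, this is equivalent to the asserted estimate for $\partial_x^{k+2}u$. The last assertion follows by letting $r\to\infty$.
\end{proof}

\section{Proof of Theorems~\ref{Tlarge} and~\ref{Tsteep}}

\subsection{Convergence to a self-similar solution}
The uniqueness theorem in \cite{KL} concerns small solutions. We need uniqueness among solutions of arbitrary size.

\begin{Proposition}\label{Puniq}
There is an absolute constant $\alpha_0\in(0,1]$ such that, if $\alpha:=|\arctan a-\arctan b|\le\alpha_0$, then \eqref{con} has at most one global solution with bounded slope and data $\phi_{a,b}$.
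\end{Proposition}

\begin{proof}
Let $U$ be such a solution. In this proof $C$ is absolute, while $C_U$ may depend on $\sup|U_x|$. By Theorem~\ref{Tint}, \eqref{univ} holds for all $t>0$. In particular $|V|\le K_2t^{-3/4}$. So $\Gamma_t$ lies within distance $Ct^{1/4}$ of $\Gamma_0$, and $|U-\phi_{a,b}|\le C_Ut^{1/4}$.

\emph{Step 1: strong convergence of the slope as $t\to0$.} By \eqref{cacc}, $\int_0^1\int_\R e^{-|x|}\kappa_x^2\,dx\,dt<\infty$. Hence there are $t_j\to0$ with $t_j\int_\R e^{-|x|}\kappa_x^2(x,t_j)\,dx\to0$. By \eqref{k2}, $t_j^{1/4}\kappa(\cdot,t_j)\to0$ in $L^2_{\rm loc}(\R)$. Let $h=\sin\theta-\sin(\arctan a)$ and $0\le\chi\in C_c^\infty((0,\infty))$. At the times $t_j$,
\begin{align*}
\int\chi(U_x-a)^2\,dx&\le C_U\int\chi(U_x-a)h\,dx\\
&=-C_U\int(U-ax)(\chi\kappa+\chi_xh)\,dx\longrightarrow0 .
\end{align*}
The same argument applies on $(-\infty,0)$. Since $U_x$ is bounded, $U_x(\cdot,t_j)\to\phi_{a,b}'$ in $L^2_{\rm loc}(\R)$.

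\emph{Step 2: the dissipation is small.} Let $(\xi,\upsilon)$ be the coordinates rotated by the angle $\beta=\frac12(\arctan a+\arctan b)$. In these coordinates, $\Gamma_0$ is the graph of $v_0(\xi)=\pm|\xi|\tan(\alpha/2)$. For $\xi_0\in\R$ and $R=1/\alpha_0$, set
\[
\zeta=\exp\Big(-\sqrt{1+(\xi-\xi_0)^2/R^2}\Big).
\]
Then $|\nabla\zeta|\le C\zeta/R$ and $|\nabla^2\zeta|\le C\zeta/R^2$. Along $\Gamma_t$, $\zeta$ decays exponentially in $|x|$, uniformly for $t\le1$. For $0<t\le1$, \eqref{evol} and \eqref{univ} give
\begin{align*}
\frac d{dt}\int_{\Gamma_t}\zeta\,ds&=\int_{\Gamma_t}\kappa_s(\zeta_\n-\kappa\zeta)_s\,ds
=\int_{\Gamma_t}\kappa_s\big(\nabla^2\zeta(\mathbf t,\n)-2\kappa\zeta_s-\zeta\kappa_s\big)\,ds\\
&\le-\frac12\int_{\Gamma_t}\zeta\kappa_s^2\,ds+\frac C{R^2\sqrt t}\int_{\Gamma_t}\zeta\,ds .
\end{align*}
We apply Gronwall's inequality on $[t_j,1]$ and let $j\to\infty$. By Step 1,
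\[
\int_{\Gamma_1}\zeta\,ds+\frac12\int_0^1\!\!\int_{\Gamma_t}\zeta\kappa_s^2\,ds\,dt\le e^{C/R^2}\int_{\Gamma_0}\zeta\,ds=\frac{e^{C/R^2}}{\cos(\alpha/2)}\int_\R\zeta\,d\xi .
\]
The curve $\Gamma_1$ projects onto the whole $\xi$-axis, so $\int_{\Gamma_1}\zeta\,ds\ge\int_\R\zeta\,d\xi$. Also $\int_\R\zeta\,d\xi\le CR$. Therefore, for every $\xi_0$,
\begin{equation}\label{smalldiss}
\int_0^1\!\!\int_{\Gamma_t}\zeta\kappa_s^2\,ds\,dt\le C(R^{-1}+\alpha^2R)\le C\alpha_0 .
\end{equation}

\emph{Step 3: the solution is small in the rotated coordinates.} Suppose that $|\kappa_s|=\lambda$ at a point of $\Gamma_1$, and let $\xi_0$ be its first coordinate. By \eqref{univ} and \eqref{evol}, $\kappa_s$, $\kappa_{ss}$ and $D_t\kappa_s$ are bounded by absolute constants for $t\ge1/2$. So $|\kappa_s|\ge\lambda/2$ on arcs of length $\lambda/C$ around the trajectory of this point, for $1-\lambda/C\le t\le1$. Now \eqref{smalldiss} gives $\lambda^4\le C\alpha_0$.

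The angle varies by less than $\pi$ on any arc. Hence $|\kappa|\le\pi/\ell+\ell\sup_{\Gamma_1}|\kappa_s|$ on $\Gamma_1$ for every $\ell>0$, and so $\sup_{\Gamma_1}|\kappa|\le C\alpha_0^{1/8}$.

Since $\Gamma_1$ lies within distance $C$ of $\Gamma_0$, the coordinate $\upsilon$ varies by at most $C+\alpha\ell$ on any arc of length $\ell$. As $\upsilon_s=\sin(\theta-\beta)$, we obtain
\[
|\sin(\theta-\beta)|\le C/\ell+\alpha+\ell\sup_{\Gamma_1}|\kappa|\qquad\text{on }\Gamma_1 .
\]
Thus $|\sin(\theta-\beta)|\le C\alpha_0^{1/16}$. For small $\alpha_0$, the function $\xi_s=\cos(\theta-\beta)$ does not vanish, and $\Gamma_1$ is an entire graph over the $\xi$-axis.

Every $U^\sigma$ satisfies the same hypotheses as $U$. So for all $t>0$, $\Gamma_t$ is the graph of a solution $v(\xi,t)$ of \eqref{con} such that
\begin{equation}\label{vsmall}
|v_\xi|+t^{1/4}|v_{\xi\xi}|+t^{1/2}|v_{\xi\xi\xi}|\le\e:=C\alpha_0^{1/16},\qquad|v-v_0|\le Ct^{1/4}.
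\end{equation}

\emph{Step 4: uniqueness.} Let $v$ and $\tilde v$ correspond to two solutions, and put $d=v-\tilde v$. Equation \eqref{con} reads
\[
v_t=-\Big(\frac{v_{\xi\xi\xi}}{(1+v_\xi^2)^2}-\frac{3v_\xi v_{\xi\xi}^2}{(1+v_\xi^2)^3}\Big)_\xi .
\]
By \eqref{vsmall}, for small $\e$,
\[
d_t=-\big((Ad_{\xi\xi})_\xi+B_1d_{\xi\xi}+B_2d_\xi\big)_\xi,
\]
where $1/2\le A\le1$, $|B_1|\le C\e t^{-1/4}$ and $|B_2|\le C\e t^{-1/2}$. Let $n_k^2=\int_\R(\partial_\xi^kd)^2/\cosh\xi\,d\xi$. Testing the equation with $d/\cosh\xi$ gives
\[
\tfrac12(n_0^2)'\le-\tfrac14n_2^2+C(1+\e t^{-1/2})(n_0^2+n_1^2).
\]
Since $n_1^2\le n_0n_2+Cn_0^2$, it follows that $(n_0^2)'\le C(1+\e^2/t)n_0^2$. For $0<\tau<t$ we thus have
\[
n_0^2(t)\le e^{Ct}(t/\tau)^{C\e^2}n_0^2(\tau)\le Ce^{Ct}(t/\tau)^{C\e^2}\tau^{1/2}.
\]
Choose $\alpha_0$ so small that $C\e^2<1/2$, and let $\tau\to0$. Then $d\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlarge}]
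The decay estimates follow from Theorem~\ref{Tgen} with $r=t^{1/4}$, or from Theorem~\ref{Tint} if $f(r)=r$. They give $|u_t|\le Ct^{-3/4}$ for $t\ge1$, and for all $t>0$ if $f(r)=r$.

For general $f$ we also need to control the times $t\le1$. Let $\chi$ be any translate of a fixed test function with integral one. By \eqref{flux},
\[
\Big|\frac d{dt}\int\chi u\,dx\Big|=\Big|\int\mu\,(\chi_x\cos\theta)_x\,dx\Big|\le C.
\]
Together with the slope bound, this gives $|u(x,t)-u_0(x)|\le C$ for $t\le1$. In both cases, therefore,
\[
|u^\sigma(x,t)-u^\sigma(x,0)|\le C(\sigma^{-1}+t^{1/4}),\qquad|u^\sigma_x|\le C,
\]
and $u^\sigma(0,0)\to0$ as $\sigma\to\infty$. The decay estimates and the equation bound all derivatives of $u^\sigma$ locally in $\R\times(0,\infty)$. The Arzel\`a--Ascoli theorem provides subsequences that converge in the stated sense. Since $g_\sigma(r)\to r$, each limit is a global solution of \eqref{con} with bounded slope. This proves (i).

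Under the assumptions of (ii), each limit has data $\phi_{a,b}$. By Proposition~\ref{Puniq}, all limits coincide with a single function $U$, so $u^\sigma\to U$. The same proposition gives $U^\sigma=U$ for all $\sigma>0$.
\end{proof}

\subsection{Steep corners}
By Theorem~\ref{Tint}, the bottom of a valley acquires a definite width after moving only a short distance. A narrow valley can do this only by exchanging a large area with the rest of the curve, whereas the flux $\kappa_s$ is universally bounded. The next lemma makes this precise.

\begin{Lemma}\label{Lsteep}
Let $u$ solve \eqref{con} in $(-3,3)\times(0,1]$ and be continuous up to $t=0$. If $u(0,0)\le1$ and $u(x,0)\ge m|x|-1$ on $(-3,3)$, then $m<m_*$ for an absolute constant $m_*$.
\end{Lemma}

\begin{proof}
We may assume that $m\ge4$. By Theorem~\ref{Tint}, the estimates \eqref{univ} hold for $|x|\le2$ and $0<t\le1$. Fix $t_0\in(0,1]$ with $4K_2t_0^{1/4}\le1/4$. A trajectory that meets $\{|x|\le1\}$ at some time in $(0,t_0]$ then has length at most $1/4$ over this time interval.

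Following trajectories forward from $(0,u(0,\tau))$ and letting $\tau\to0$, we find $\min_{|x|\le1}u(x,t_0)\le5/4$. Following them backward from $(\pm1,u(\pm1,t_0))$, we find
\[
u(\pm1,t_0)\ge\tfrac34m-\tfrac54>\tfrac54 .
\]
So $u(\cdot,t_0)$ has a minimum point $x_0\in(-1,1)$, at which $u\le5/4$ and $\theta=0$.

Let $h=\min\{1,t_0^{1/4}/(2K_0)\}$ and $I=[x_0-h,x_0+h]$. Since $|(\sin\theta)_x|\le K_0t_0^{-1/4}$ at time $t_0$, we have $|u_x|\le1$ and hence $u\le9/4$ on $I\times\{t_0\}$. Integrating $u_t=-(\kappa_s)_x$ over $I\times(0,t_0)$, we obtain
\[
mh^2-2h\le\int_Iu(x,0)\,dx\le\int_Iu(x,t_0)\,dx+2\int_0^{t_0}K_1t^{-1/2}\,dt\le\tfrac92h+4K_1 .
\]
Since $h$ is an absolute constant, this bounds $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsteep}]
If a solution as in (i) existed, then $(u-u_0(0))^\sigma$ would contradict Lemma~\ref{Lsteep} for small $\sigma$. In (ii), a global solution of \eqref{con} gives the same contradiction through $u^\sigma$ for large $\sigma$. Finally, let $u$ be a global solution of \eqref{gen} with bounded $u_x$ and $u_{xx}$ and with data as in (ii). Theorem~\ref{Tlarge}~(i) provides a limit $U$ that solves \eqref{con}, with $U(0,0)=0$ and $U(x,0)\ge m_*|x|$. This again contradicts Lemma~\ref{Lsteep}.
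\end{proof}

\end{document}
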